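\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{When Is an Echo Chamber the Best Filter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignoring distant views can be better than listening to everyone, but that does not make it the best use of attention. We study a Bayesian who reads one report and may filter reports by their content in any way she likes. Under mild regularity conditions, an echo chamber is optimal in every decision problem if and only if both tails of the reporting errors are heavier than exponential, in a sense made exact by one integral inequality. With finitely many types of normal sources, no echo chamber is optimal for estimating the state, and one well-filtered report can reveal it almost exactly. With Student errors, a confident agent listens to exactly two moderately dissenting views. If she filters optimally each period, she eventually learns the truth. However, if her prior is wrong by a large amount $d$, she is likely to stay confidently wrong for $d^4$ periods, although $d^2$ unfiltered reports would have corrected her.
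\end{abstract}

\section{Introduction}

People read a tiny share of what is written, and they have growing control over which share. Many use that control to shut out views far from their own. Whether this is a mistake matters to anyone who designs a news feed or tries to correct a false belief.

Martinez and Tenev (2026) show that it need not be a mistake. Their agent chooses a radius around her prior expectation and reads one report drawn from within it. If some sources are inaccurate enough, a finite radius beats an infinite one. But this agent can only adjust the size of her echo chamber. She cannot seek out dissent or skip the views she already holds, so her choice does not tell us whether confirmation is what a rational reader wants. Martinez and Tenev leave the optimal weighting of reports open. They also ask whether, over time, the badly misinformed can escape.

We address both questions for reports that equal the state plus an error. Our agent can give each report any weight she likes. We say that she chooses an echo chamber if she gives no weight at all to reports beyond some distance from her expectation.

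Our central result is an exact characterization (Proposition \ref{p:main}). If both tails of the error distribution are heavy, then every optimal filter is an echo chamber. This holds whatever the agent's preferences, provided that her prior has thin tails and information has some value to her. If either tail is not heavy, there is a two-action problem in which every echo chamber is suboptimal.

The distinction separates models that look alike. With two types of normal sources and quadratic loss, no echo chamber is optimal, however inaccurate the worse type is. A filter that admits extreme views can reveal the state almost exactly (Proposition \ref{p:reveal}). If the variances of the sources are instead drawn from a heavy-tailed distribution, only echo chambers are optimal (Corollary \ref{c:mix}). For power-law tails we also locate how much doubt about her own prior the agent can have before she stops wanting one (Proposition \ref{p:prior}).

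We then solve for the optimal filter under Student errors. It admits finitely many views. For a confident agent it admits exactly two, one on each side of her own (Proposition \ref{p:two}). Such a filter has a blind spot, because what she hears when she is very wrong is almost what she would hear if she were right. As a result, an error of size $d$ survives for $d^4$ periods, against at most $d^2$ without filtering (Proposition \ref{p:trap}).

Section \ref{s:lit} reviews earlier work and Section \ref{s:model} sets out the model. Section \ref{s:main} gives the characterization. Sections \ref{s:student} and \ref{s:dyn} treat Student errors and repeated learning, and Section \ref{s:conc} concludes. Proofs are in the Appendix.

\section{Literature review}\label{s:lit}

One strand of work explains the demand for like-minded news by a choice among biased sources (Calvert, 1985; Suen, 2004; Che and Mierendorff, 2019) or by costly attention (Nimark and Sundaresan, 2019). Gentzkow and Shapiro (2006) show that agreement with one's prior signals accuracy. The closest paper to ours is Martinez and Tenev (2026), whose sampling technology we adopt. They give sufficient conditions for a centered interval to beat unfiltered sampling under quadratic loss. We optimize over all filters, allow general preferences, and obtain a condition that is both necessary and sufficient. In one respect our setting is narrower, since their sufficient conditions do not all require additive errors.

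Statisticians call filtered samples selection models. Bayarri and DeGroot (1987) and Iyengar, Kvam and Singh (1999) compare their information with that of random samples. Tomonari and Akahira (2006) seek weights that maximize Fisher information. That criterion is local, and it appears here as the limit of a very confident agent. The idea that with two states only the most extreme likelihood ratios deserve attention goes back to Hellman and Cover (1970).

Tails are known to matter for inference. Dawid (1973) and O'Hagan (1979) show that heavy-tailed errors lead a Bayesian to discount an outlier that she has seen. We ask whether she wants to see it, and the threshold turns out to be different. For thin tails, the nearest antecedent of Proposition \ref{p:reveal} is Di Tillio, Ottaviani and S{\o}rensen (2021), who determine what the highest draws from a large sample reveal. See also Kartik, Lee, Liu and Rappoport (2024) on thin tails in social learning.

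Finally, correctly specified Bayesians can learn slowly because their sources are complementary (Liang and Mu, 2020), or incompletely because their actions vary too little (Kaji, Kandori and Yamamoto, 2026). Our delay has a different cause. The filter that best detects small errors can barely detect large ones.

We borrow several techniques. Testing a design by adding one point to it is standard since Kiefer and Wolfowitz (1960). The passage from analyticity to finite support follows Smith (1971) and Jung, Kim, Mat\v{e}jka and Sims (2019). Square roots of likelihood ratios are used as in Walker (2004). One step in the proof of Proposition \ref{p:main} is a continuous analogue of Poincar\'e's (1883) theorem on multiplying a polynomial to make its coefficients positive.

\section{Model}\label{s:model}

The state $\omega\in\R$ has prior $\mu_0$, with mean $\omega_0=0$ and finite variance $\sigma_0^2$. In state $\omega$, the reports of a continuum of sources have density $f(s-\omega)$, where $f$ is strictly positive and continuously differentiable. The agent cannot observe the quality of a source, so $f$ pools all types. With two types, $f=hf_H+(1-h)f_L$.

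A \emph{filter} is a nonzero Borel measure $w$ on $\R$ such that $P(\omega)\equiv\int f(s-\omega)\,w(ds)$ is finite for every $\omega$. The agent chooses a filter, observes one report drawn from
\[
T_wf(ds\,|\,\omega)=\frac{f(s-\omega)\,w(ds)}{P(\omega)},
\]
and then takes an action. A filter is \emph{ordinary} if it has a density with values in $[0,1]$, which is the chance that a report is let through. The filters of Martinez and Tenev have density $\mathbf 1_{[-r,r]}$. An \emph{echo chamber of radius $r$} is any filter concentrated on $[-r,r]$, with $r<\infty$.

Action $a$ yields utility $u(a,\omega)$, measurable in $\omega$. The decision problem is \emph{admissible} if there is a measurable $B\ge1$ with
\[
|u(a,\cdot)|\le B\ \text{ for all }a,\qquad \int B(\omega)e^{t|\omega|}\,d\mu_0<\infty\ \text{ for all }t.
\]
Quadratic loss, $u=-(a-\omega)^2$, also counts as admissible whenever $\mu_0$ has all exponential moments. This includes normal priors and priors with bounded support.

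A \emph{strategy} is a filter together with a measurable rule that maps reports to finitely many actions. Let $EU(w)$ be the supremum of expected utility over rules. Randomizing cannot raise it. Under quadratic loss it is attained by the posterior mean, which we also allow as a rule. Let $U(r)$ be the supremum of $EU$ over echo chambers of radius $r$, and $U(\infty)$ the supremum over all filters. Then $U(0)$ is the value of acting with no information. The problem is \emph{nontrivial} if $U(\infty)>U(0)$.

An atom of a filter stands for a very narrow band of views, and allowing atoms gives the agent no extra power.

\begin{lemma}\label{l:approx}
For $0<r\le\infty$, $U(r)$ is unchanged if filters must be indicators of finite unions of bounded intervals. In particular, $U(r)\to U(\infty)$ as $r\to\infty$.
\end{lemma}

The question is therefore whether the value of widening the range of views falls to exactly zero at a finite radius.

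Rescaling a filter does not change the report. We thus identify $w$ with the distribution $m=T_wf(\cdot\,|\,0)$ of the report in state $0$, and normalize
\[
P(\omega)=P_m(\omega)\equiv\int k_s(\omega)\,m(ds),\qquad k_s(\omega)\equiv\frac{f(s-\omega)}{f(s)}.
\]

\section{Main results}\label{s:main}

Let $\psi=-f'/f$. Since $\partial_\omega\log f(s-\omega)=\psi(s-\omega)$, this score measures how strongly a report points toward higher states. We say that $f$ has \emph{regular tails} if, in each tail, $\psi$ either tends to zero or is eventually strictly monotone. Then $\lambda\equiv\lim_{x\to\infty}\psi(x)$ exists in $[0,\infty]$. The right tail is \emph{heavy} if $\lambda<\infty$ and
\begin{equation}\label{e:heavy}
\int_{\R}\big(\psi(x)-\lambda\big)\,e^{zx}f(x)\,dx\ \ge\ 0\qquad\text{for some }z\ge\lambda,
\end{equation}
where the value $+\infty$ is allowed. The left tail is heavy if the right tail of $f(-x)$ is. In words, under some exponential reweighting, the average report is at least as persuasive as an infinitely extreme one.

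The condition can usually be read off the tail.
\begin{itemize}
\item It holds if $\psi\to0$ (take $z=0$). This covers Student, Pareto and stretched exponential tails.
\item It holds if $\psi$ is eventually strictly decreasing (take $z$ large).
\item It fails if $\lambda=\infty$, if $e^{\lambda x}f(x)\to\infty$, or if $\psi$ is strictly increasing everywhere. This covers normal and logistic errors.
\end{itemize}
The body of the distribution matters only when $e^{\lambda x}f(x)$ eventually increases to a finite limit.

\begin{prop}\label{p:main}
Suppose $f$ has regular tails.
\begin{enumerate}
\item If both tails are heavy, then every nontrivial admissible problem has an optimal filter, and there is an $r<\infty$ such that every optimal filter is an echo chamber of radius $r$. Moreover, for some $\delta>0$, every filter with $EU(w)>U(\infty)-\delta$ satisfies
\begin{equation}\label{e:gain}
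EU\big(w|_{[-r,r]}\big)\ \ge\ EU(w)+\delta\,m\big(\{|s|>r\}\big).
\end{equation}
\item If either tail is not heavy, there is an admissible problem with two actions and a bounded set of states in which $U(r)<U(\infty)$ for every finite $r$.
\end{enumerate}
\end{prop}

Inequality \eqref{e:gain} says that even a nearly optimal filter is strictly improved by blocking whatever distant views it admits.

It is tempting to argue that distant reports should be blocked because they are uninformative. That argument is wrong. Under a filter, a distant report is more likely to be the one drawn when the other admitted views are scarce, and so it is informative even if its source knows nothing.

The correct argument is a substitution, easiest to see when $\psi\to0$. Admitting a very distant report adds nearly a constant to $P(\omega)$. Adding a little weight to \emph{every} report adds a constant too, so it has the same effect on the rest of the filter. But it replaces a worthless message with a random draw from the population. Distant reports are thus strictly worse than something that, at an optimum, is itself not worth adding. Condition \eqref{e:heavy} identifies exactly when a comparison of this kind is available.

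Formally, let $V(\omega)$ be a strategy's expected utility in state $\omega$. Adding mass $t$ to $m$ at $s$, and answering the added reports with action $b$, changes expected utility by
\begin{equation}\label{e:dev}
\int\frac{tk_s}{P_m+tk_s}\,\big(u(b,\cdot)-V\big)\,d\mu_0 .
\end{equation}
The marginal value of doing so is $D(s,b)\equiv\int (k_s/P_m)\,(u(b,\cdot)-V)\,d\mu_0$.

\begin{lemma}\label{l:key}
Suppose both tails are regular and heavy, and the problem is nontrivial and admissible. Then there are $r<\infty$ and $\delta>0$ such that every strategy with expected utility above $U(\infty)-\delta$ has $D(s,b)\le-\delta$ for all $|s|>r$ and all $b$.
\end{lemma}

The conclusion does not rest on screening being free. An ordinary filter inspects $1/\int f(s-\omega)w(s)\,ds$ reports on average before one passes.

\begin{corollary}\label{c:cost}
In the setting of Proposition \ref{p:main}.1, let the agent choose an ordinary filter and pay $\kappa>0$ per report inspected. For all small enough $\kappa$, an optimal filter exists, and every optimal filter vanishes almost everywhere outside $[-r,r]$.
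\end{corollary}

When errors are thin-tailed, echo chambers forgo a great deal.

\begin{prop}\label{p:reveal}
Suppose that for every $M$ there is an interval of length $M$ on which $\psi\ge M$. Under quadratic loss and any nondegenerate prior with finite variance, $U(r)<0$ for every finite $r$, while $U(\infty)=0$.
\end{prop}

The filter admits a ladder of increasingly extreme views, weighted so that each dominates in one narrow range of states. It may require a great deal of screening. Together, the two propositions show which kind of uncertainty about accuracy justifies an echo chamber.

\begin{corollary}\label{c:mix}
Suppose each source has a centered normal error whose variance $v$ is random, with $\E v<\infty$ and $\E v^{-3/2}<\infty$.
\begin{enumerate}
\item If $\E e^{tv}<\infty$ for all $t$, then Proposition \ref{p:reveal} applies. This includes any finite number of types.
\item If $t^{-1}\log\Pr(v>t)\to0$ as $t\to\infty$, then Proposition \ref{p:main}.1 applies.
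\end{enumerate}
\end{corollary}

The normal model of Martinez and Tenev falls under the first case. Their interval can beat unfiltered sampling, but it is never the best filter. Their thesis holds in its strongest form in the second case, where extremely inaccurate sources are not too rare.

So far the prior in Proposition \ref{p:main} has had thin tails. An agent who thinks that she too may be wildly wrong has more use for distant views.

\begin{prop}\label{p:prior}
Let loss be quadratic, and let $f$ and $\mu_0$ be Student distributions of any scales, with $\nu>2$ and $\nu_0>2$ degrees of freedom. If $\nu_0>2\nu+2$, the conclusions of Proposition \ref{p:main}.1 hold. If $\nu_0<2\nu+2$, then $U(r)<U(\infty)$ for every finite $r$.
\end{prop}

Without a filter, the posterior after an extreme report reverts to the prior as soon as $\nu_0>\nu$. Refusing to hear that report takes about twice the exponent, because the tail of $f$ enters twice. A distant state makes the distant report more common, and it also empties the echo chamber.

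\section{Normal prior and Student signals}\label{s:student}

In this section and the next, loss is quadratic and $f(x)\propto(1+x^2/\nu)^{-(\nu+1)/2}$ with $\nu>0$. This arises when sources are normal with gamma-distributed precision. The score $\psi(x)=(\nu+1)x/(\nu+x^2)$ peaks at $x^\star=\sqrt\nu$, where it equals $K=(\nu+1)/(2\sqrt\nu)$. The leading case is a normal prior, but we need the result for the posteriors that it generates as well.

\begin{prop}\label{p:two}
Let $\mu_0$ be nondegenerate with all exponential moments.
\begin{enumerate}
\item Every optimal filter has finite support.
\item For every $M$ there are $\bar\sigma,C>0$ with the following property. If $\sigma_0<\bar\sigma$ and
\begin{equation}\label{e:moment}
\int|\omega-\omega_0|^3e^{4K|\omega-\omega_0|}\,d\mu_0\le M\sigma_0^3,
\end{equation}
then every optimal filter admits exactly two reports. They lie within $C\sigma_0$ of $\omega_0-x^\star$ and $\omega_0+x^\star$. In state $\omega_0$, each has probability within $C\sigma_0$ of $1/2$.
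\end{enumerate}
\end{prop}

All normal priors with $\sigma_0\le1$ satisfy \eqref{e:moment} with a common $M$. A confident agent thus blocks extreme views and also blocks her own. As her confidence grows, the radius of her echo chamber settles at $x^\star$. The proof also shows that optimal filtering then multiplies the value of a report by a factor tending to $K^2/\int\psi^2f=(\nu+1)(\nu+3)/(4\nu)$, which is $2$ when $\nu=3$.

\section{Repeated learning}\label{s:dyn}

Now let the agent face this problem in periods $n=0,1,2,\dots$, starting from a normal prior with mean zero. The state is fixed and each report is a fresh draw. After $n$ reports her belief is $\mu_n$, with mean $\omega_n$ and variance $\sigma_n^2$. In each period she uses a filter that is optimal for that period's loss, breaking ties in any measurable way. She updates correctly, taking her filter into account. Let $d$ denote the true state.

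\begin{prop}\label{p:trap}\leavevmode
\begin{enumerate}
\item For almost every $d$, $\omega_n\to d$ almost surely.
\item For every $\epsilon>0$ there are $\bar\sigma,C>0$ such that, for each $\sigma_0<\bar\sigma$ and all large $d$, with probability at least $1-\epsilon$,
\[
|\omega_n|\le\epsilon\quad\text{and}\quad\sigma_n^2\le\frac{C}{n+\sigma_0^{-2}}\qquad\text{for all }n\le d^4 .
\]
\item If she never filters, then for any $\sigma_0,\epsilon>0$ we have $\sup_{n\ge d^2}\E\,\mu_n(\{|\omega-d|>\epsilon\})\to0$ as $d\to\infty$.
\end{enumerate}
\end{prop}

When the agent is right, her two admitted views are equally common. When she is wrong by a large $d$, both are rare, but their frequencies differ by a factor of only $1+O(1/d)$. She hears an almost even split, which she reads as confirmation. Evidence for the truth accumulates at a rate of order $1/d^2$ per period, and it must overcome prior log odds of order $d^2$.

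It follows that two confident agents who start far apart on opposite sides of the truth grow ever surer of their own positions, long after unfiltered reading would have brought them to agree.

\section{Conclusion}\label{s:conc}

Whether an echo chamber is the best use of attention depends on the tails of reporting errors. When they are heavy, blocking distant views is optimal across preferences. When they are thin, the most extreme views can be the most valuable. A policy that removes the very worst sources can therefore change the shape of the optimal filter, even if it barely changes average accuracy.

Some questions remain open. We do not treat the boundary case $\nu_0=2\nu+2$ of Proposition \ref{p:prior}. Proposition \ref{p:trap} bounds the escape time from below without a matching upper bound, and it concerns an agent who optimizes one period at a time. Finally, our sources do not respond to the filter.

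\section*{Appendix}
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{section}{0}
\section{Proofs and supporting results}

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\begin{proof}[Proof of Lemma \ref{l:approx}]
Fix a filter and a rule with finitely many actions. Restricting the filter to $[-n,n]$ changes the law of the report by a vanishing amount in total variation, in every state. So we may assume that the filter is a finite measure on a compact interval.

Split it into the parts that lead to each action. Approximate these weakly by measures with disjoint finite supports inside the interval. Then replace each atom by a short interval with length proportional to its mass. Since $f$ is continuous and positive, the probability of each action converges in every state. Expected utility converges by dominated convergence.
\end{proof}

\paragraph{Bounded scores.} Suppose $\psi$ has finite limits $\lambda_-$ and $\lambda$ at $-\infty$ and $+\infty$, and let $K=\sup|\psi|$. Since $k_s(\omega)=\exp\int_0^\omega\psi(s-t)\,dt$, both $k_s$ and $P_m$ lie between $e^{-K|\omega|}$ and $e^{K|\omega|}$. Also, $k_s$ extends continuously to $s\in[-\infty,\infty]$, with $k_\infty=e^{\lambda\omega}$ and $k_{-\infty}=e^{\lambda_-\omega}$. In an admissible problem, dominated convergence with $\underline k=e^{-K|\omega|}$ gives
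\begin{equation}\label{e:A1}
0<\underline k\le\inf_s k_s,\qquad s\mapsto Bk_s/\underline k\ \text{ is continuous from }[-\infty,\infty]\text{ to }L^1(\mu_0).
\end{equation}

Under quadratic loss, \eqref{e:A1} holds with $B=1+|\omega|$. The posterior after $s$ is proportional to $(k_s/P_m)\mu_0$, whose mass is at least $\int e^{-2K|\omega|}d\mu_0$. Posterior means are therefore bounded uniformly in $s$ and $m$. We restrict actions to a compact interval containing them, and add $\omega^2$ to utility. Then $u=2a\omega-a^2$ is bounded by a multiple of $B$.

If $m_j\to m$ weakly on $[-\infty,\infty]$ and $s_j\to s$, then $P_{m_j}\to P_m$ pointwise and $\underline k/P_{m_j}\le1$. Hence \eqref{e:A1} gives
\begin{equation}\label{e:A2}
Bk_{s_j}/P_{m_j}\to Bk_s/P_m\quad\text{in }L^1(\mu_0).
\end{equation}
Thus $\sup_a\int u(a,\cdot)(k_s/P_m)\,d\mu_0$ is jointly continuous in $(s,m)$, and its integral against $m(ds)$ is $EU$. So $EU$ is weakly continuous in $m$, and $U(r)$ is attained for every finite $r$.

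The next lemma is where condition \eqref{e:heavy} enters.

\begin{lemma}\label{l:tail}
Suppose the tails are regular, $\psi$ is bounded, and the right tail is heavy. Let $\theta$ be a signed measure such that $|\theta|$ has all exponential moments. If $f*\theta\ge0$ and $\int e^{\lambda\omega}d\theta=0$, then $\theta=0$.
\end{lemma}

\begin{proof}
Let $g(x)=e^{\lambda x}f(x)$, so that $g'=(\lambda-\psi)g$, and let $N(y)=\int e^{yx}g'(x)\,dx$. Condition \eqref{e:heavy} says that $N(y_0)\le0$ for some $y_0\ge0$. Let $\phi(\omega)=\int_{(-\infty,\omega]}e^{\lambda t}\theta(dt)$, which decays faster than any exponential in both directions, and write $\hat\phi(y)=\int e^{y\omega}\phi(\omega)\,d\omega$. Integration by parts gives
\[
H(s)\equiv e^{\lambda s}(f*\theta)(s)=(g'*\phi)(s)\ge0 .
\]
Suppose the continuous function $H$ is not identically zero. Whenever $N(y)$ converges absolutely,
\begin{equation}\label{e:prod}
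N(y)\hat\phi(y)=\int e^{ys}H(s)\,ds>0 .
\end{equation}
If $\lambda=0$, this contradicts $N(0)=\int f'=0$. So $\lambda>0$, and $g'$ has a constant sign near $+\infty$. Near $-\infty$, the integral $N(y)$ converges absolutely for every $y\ge0$.

Let $Y$ be the interval of $y\ge0$ on which $N$ is finite. We have $N(0)=\lim_{x\to\infty}g(x)\ge0$. This limit is finite, since otherwise $N\equiv+\infty$ on $[0,\infty)$. So $0\in Y$, and by \eqref{e:prod} and continuity $N>0$ on $Y$. Therefore $N(y_0)=-\infty$, and $g'<0$ near $+\infty$. Let $\bar y=\sup Y\le y_0$. Since $N>0$ on $Y$, monotone convergence gives $\bar y\in Y$. Then $\hat\phi(\bar y)>0$ by \eqref{e:prod}.

For $\epsilon>0$ put $W_T(x)=e^{\bar yx+\epsilon\min(x,T)}$ and $A_T=\int g'W_T$. As $T\to\infty$, $A_T\to N(\bar y+\epsilon)=-\infty$ and $\int|g'|W_T=|A_T|+O(1)$. The ratio $W_T(x+\omega)/W_T(x)$ differs from $e^{\bar y\omega}$ by at most $e^{\bar y\omega}(e^{\epsilon|\omega|}-1)$. Hence
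\[
0\le\int HW_T\le A_T\,\hat\phi(\bar y)+\big(|A_T|+O(1)\big)\int|\phi(\omega)|e^{\bar y\omega}\big(e^{\epsilon|\omega|}-1\big)d\omega .
\]
The right side is negative if $\epsilon$ is small and $T$ is then taken large, a contradiction.

So $f*\theta=0$. The Fourier transform of $\theta$ then vanishes near the origin. It is entire, so $\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Suppose not. Then for each $j$ there are a strategy $(m_j,V_j)$ with $\int V_j\,d\mu_0>U(\infty)-1/j$, a report $|s_j|>j$ and an action $b_j$ such that $D_j(s_j,b_j)>-1/j$. Let $Z_j=(V_j-u(b_j,\cdot))/B$, so that $|Z_j|\le2$. Passing to a subsequence and reflecting if necessary, we may assume that $s_j\to+\infty$, that $m_j\to m$ weakly on $[-\infty,\infty]$, and that $Z_j\to Z$ weak$^*$ in $L^\infty(\mu_0)$. Set
\[
\theta=(BZ/P_m)\,\mu_0 .
\]
By \eqref{e:A2}, $\int k_\infty\,d\theta=-\lim D_j(s_j,b_j)\le0$.

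Now fix $s\in\R$ and $t>0$. The deviation in \eqref{e:dev}, with action $b_j$, gains at most $1/j$. In the limit,
\[
\int\frac{tk_s}{P_m+tk_s}\,BZ\,d\mu_0\ge0 .
\]
Dividing by $t$ and letting $t\to0$ gives $\int k_s\,d\theta\ge0$, that is, $f*\theta\ge0$. Letting $s\to\infty$ then shows that $\int k_\infty\,d\theta=0$.

By Lemma \ref{l:tail}, $\theta=0$, so $Z=0$. Thus $\int V_j\,d\mu_0-\int u(b_j,\cdot)\,d\mu_0\to0$. This gives $U(\infty)\le U(0)$, contradicting nontriviality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}.1]
Take $r$ and $\delta$ from Lemma \ref{l:key}, and any strategy with expected utility above $U(\infty)-\delta$. Split $m=m_{\rm in}+m_{\rm out}$ into its parts inside and outside $[-r,r]$. Let $q$ be the mass of $m_{\rm out}$, and assume $q>0$.

Keep the rule fixed. Let $V_t$ and $J(t)=\int V_t\,d\mu_0$ be the utilities under $m_t=m_{\rm in}+t\,m_{\rm out}$. For $0<t\le1$,
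\[
J'(t)=\int m_{\rm out}(ds)\int\frac{k_s}{P_{m_t}}\big(u(a(s),\cdot)-V_t\big)\,d\mu_0 .
\]
The mass of $m_t$ is at most one. So Lemma \ref{l:key}, applied to $m_t$ after normalization, gives $J'(t)\le-\delta q$ whenever $J(t)>U(\infty)-\delta$. This last condition holds at $t=1$, and it therefore persists as $t$ decreases. In particular $J$ is not constant, so $m_{\rm in}\neq0$, and $J(0)\ge J(1)+\delta q$. Taking the supremum over rules gives \eqref{e:gain}.

It follows that $U(r)=U(\infty)$. Since $U(r)$ is attained, an optimal filter exists. By \eqref{e:gain}, every optimal filter has $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}.2]
If $\psi$ has an infinite limit, reflect so that $\lambda=\infty$ and use the last paragraph of the proof of Proposition \ref{p:reveal}. So assume that $\psi$ is bounded and the right tail is not heavy. Then $\lambda>0\ge\lambda_-$, and $\psi$ is eventually strictly increasing.

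Define $g$ and $N$ as in Lemma \ref{l:tail}. There is an $x_0$ with $g'>0$ for $|x|\ge x_0$. Let $g_\infty=\lim_{x\to\infty}g(x)\in(0,\infty]$. We have $N(y)>0$ for $y\ge0$ by assumption, and $N(y)=|y|\int e^{yx}g(x)\,dx>0$ for $y<0$ by Fubini's theorem.

\emph{Step 1: there is a density $\rho$ on an interval $[-b,b]$ with $g*\rho<g_\infty$ everywhere.} Take $\rho(\omega)\propto e^{-\epsilon\omega^2}$ and $b=\epsilon^{-2}$. Then $(g*\rho)'(s)$ has the sign of
\[
\int_{s-b}^{s+b}g'(x)\,e^{yx-\epsilon x^2}dx,\qquad y=2\epsilon s .
\]
Suppose that along a sequence $\epsilon\to0$ this is nonpositive at some $s$. The range of integration must then meet $[-x_0,x_0]$. Pass to a subsequence on which $y$ has a limit in $[-\infty,\infty]$.

If $y\to\infty$, the range contains $[x_0+1,x_0+2]$, which contributes at least $ce^{y(x_0+1)}$, while the negative part is at most $Ce^{yx_0}$. This is impossible, and so is $y\to-\infty$ by the same reasoning. If the limit $y^*$ is finite, then $|s|=o(b)$ and the range exhausts $\R$. Fatou's lemma then gives $N(y^*)\le0$, which is also impossible. So for small $\epsilon$, $g*\rho$ increases strictly to $g_\infty$.

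\emph{Step 2: the decision problem.} With probability $1/2$ the state is $-L$, where $L>b$. Otherwise it is drawn from the density $\gamma(\omega)\propto\rho(\omega)e^{(\lambda-\lambda_-)\omega}$. The agent guesses ``low'' or ``high'' and minimizes her chance of error. Recentering the prior does not affect which filters have bounded support. Since $U(r)$ is attained, it suffices to show that for large $L$ no strategy is optimal.

Let $j_s(\omega)=f(s-\omega)/f(s+L)$. Split a filter into the parts that lead to each guess. If both are nonzero, twice the chance of error is
\begin{equation}\label{e:err}
\frac{t}{1+t}+\int\gamma\,\frac{Q_0}{Q_0+tQ_1}\,d\omega,\qquad Q_i=\int j_s\,m_i(ds).
\end{equation}
Here $t$ is the odds of guessing ``high'' in state $-L$, and $m_0,m_1$ are the distributions of reports in that state given each guess. Every choice of $t$, $m_0$ and $m_1$ is feasible, with randomization if $m_0$ and $m_1$ overlap.

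Suppose optimal strategies exist along a sequence $L\to\infty$. Their error tends to zero, as it does without filtering, so both parts are nonzero. All uniform statements below refer to $\omega\in[-b,b]$.

\emph{Step 3: the shape of $Q_0$.} Fix $R$. Since $f$ is eventually decreasing, $j_s\ge e^{-Kb}f(s)/f(s+L)\ge c_R>0$ for all $s\ge-R$ and all $L$. In contrast, $j_{-L}\to0$ uniformly. So for large $L$ we have $m_0([-R,\infty))=0$, or else moving that mass to $-L$ would lower \eqref{e:err}. Since $(\log Q_0)'$ is an average of values $\psi(s-\omega)$, it converges uniformly to $\lambda_-$.

\emph{Step 4: improving $Q_1$.} Let $Q_\infty(\omega)=e^{\lambda(\omega+L)}$. Then
\[
j_s(\omega)/Q_\infty(\omega)=g(s-\omega)/g(s+L),
\]
and $j_s\to Q_\infty$ as $s\to\infty$. Because $g$ increases outside a compact set, $Q_1\le CQ_\infty$ with $C$ independent of $L$. The error vanishes and $\log(Q_0/Q_1)$ is $2K$-Lipschitz, so $Q_0/(tQ_1)\to0$ uniformly. Hence $Q_0/(tQ_\infty)\to0$ uniformly too.

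By convexity of $Q\mapsto Q_0/(Q_0+tQ)$, replacing $Q_1$ with $Q_\infty$ lowers \eqref{e:err} by at least
\[
\int\gamma\,\frac{tQ_0Q_\infty}{(Q_0+tQ_\infty)^2}\Big(1-\frac{Q_1}{Q_\infty}\Big)d\omega
=c_L\int\Big(1-\frac{(g*\rho_L)(s)}{g(s+L)}\Big)m_1(ds).
\]
Here $c_L>0$, and $\rho_L$ is the density proportional to $\gamma Q_0Q_\infty/(Q_0+tQ_\infty)^2$. Up to a factor $1+o(1)$ it is proportional to $\gamma Q_0/Q_\infty$. By Step 3 and the choice of $\gamma$, $\rho_L\to\rho$ uniformly.

We claim that for large $L$, $(g*\rho_L)(s)<g(s+L)$ for every real $s$. For $s\ge x_0+b$ this follows from strict monotonicity. For all sufficiently negative $x$, we have $g(x)<g(x')$ for every $x'>x$, because $g$ increases from $0$ in the left tail and is bounded away from $0$ on $[-x_0,\infty)$. This settles $s\le-x_1$, for some $x_1$ independent of $L$. On the remaining compact range, $g*\rho_L\to g*\rho<g_\infty$ and $g(s+L)\to g_\infty$, both uniformly in $s$.

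So $Q_\infty$ gives a strictly lower error than $Q_1$. So does $j_s$ for large finite $s$, contradicting optimality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cost}]
Let $p=\int f(s)w(s)\,ds$. The expected cost is $(\kappa/p)\int P_m^{-1}d\mu_0$, which lies between $c\kappa/p$ and $C\kappa/p$. So $p$ is bounded away from zero along a maximizing sequence. Weak$^*$ compactness of $\{0\le w\le1\}$, and continuity in $(p,m)$, give an optimum.

By Lemma \ref{l:approx}, the optimal net payoff tends to $U(\infty)$ as $\kappa\to0$. Optimal filters therefore have $EU(w)\to U(\infty)$ and $\kappa/p\to0$. By \eqref{e:gain}, $q=m(\{|s|>r\})\to0$. Once $q\le1/2$, blocking $|s|>r$ raises the cost by at most $2q(\kappa/p)\int e^{3K|\omega|}d\mu_0$. It raises $EU$ by at least $\delta q$. For small $\kappa$ this is a net gain unless $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reveal}]
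Fix a grid $-L=t_0<\dots<t_{n+1}=L$ containing no atom of $\mu_0$, and fix $M$. Starting from $s_0=0$, choose $s_1,\dots,s_n$ in turn so that
\[
\min_{|\omega|\le L}\psi(s_j-\omega)\ge M+\max_{|\omega|\le L}\psi(s_{j-1}-\omega).
\]
Give these reports weights with $w_jf(s_j-t_j)=w_{j-1}f(s_{j-1}-t_j)$. The log odds of $s_j$ against $s_{j-1}$ vanish at $\omega=t_j$ and have slope at least $M$ on $[-L,L]$. So for $\omega\in(t_j,t_{j+1})$, the report is $s_j$ with probability tending to one as $M\to\infty$.

Answer $s_j$ with $t_j$. The limiting loss is at most the squared mesh of the grid plus $4\int_{|\omega|>L}\omega^2d\mu_0$, which can be made arbitrarily small. Hence $U(\infty)=0$.

For every echo chamber of radius $r$ and every $|\omega|\le L$, we have $T_wf(\cdot|\omega)\ge c\,T_wf(\cdot|0)$, where $c$ depends only on $r$ and $L$. The loss is thus at least $c\min_a\int_{|\omega|\le L}(a-\omega)^2d\mu_0$, which is positive for large $L$.

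The same two arguments apply to guessing which of two equally likely states holds. The chance of error can be made arbitrarily small, but it is bounded away from zero at each fixed radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
The density $f$ is symmetric, continuously differentiable, and decreasing on $(0,\infty)$. There $\psi(x)/x=\E[1/v\mid x]$. This is nonincreasing, since its derivative in $x^2/2$ is $-\Var(1/v\mid x)$.

In case 1, $f$ has all exponential moments, so $\psi$ is unbounded on $(0,\infty)$. Since $\psi\ge\psi(x)/2$ on $[x/2,x]$, Proposition \ref{p:reveal} applies.

In case 2, let $\bar F$ and $\bar\Phi$ be the upper tails of $f$ and of the standard normal. For every $M$, $\bar F(x)\ge\Pr(v>Mx)\,\bar\Phi(\sqrt{x/M})$. Hence $x^{-1}\log\bar F(x)\to0$. Also $\bar F(x)\le Tf(x)+\E v/T^2$ for all $x,T>0$. Taking $T=f(x)^{-1/3}$ shows that $x^{-1}\log f(x)\to0$. Finally,
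\[
\log\frac{f(0)}{f(x)}=\int_0^x\psi\ge\frac{x\psi(x)}2\ge0,
\]
so $\psi\to0$ and both tails are heavy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prior}]
Write $\langle x\rangle=1+|x|$, $\alpha=\nu+1$ and $\beta=\nu_0+1$. The densities are of order $\langle x\rangle^{-\alpha}$ and $\langle\omega\rangle^{-\beta}$, and the threshold is $\beta=2\alpha+1$.

Let $\beta>2\alpha+1$. We check \eqref{e:A1} with $B=\langle\omega\rangle$ and $\underline k=c\langle\omega\rangle^{-\alpha}$. Pointwise continuity and local boundedness are clear, so only a uniform tail bound is needed. We have $k_s\le C$ on $|\omega|\le|s|/2$, and $\int k_s\,d\omega\le C\langle s\rangle^\alpha$. So for $T\ge1$,
\[
\int_{|\omega|>T}\langle\omega\rangle^{1+\alpha-\beta}k_s\,d\omega
\le CT^{2+\alpha-\beta}+C\langle s\rangle^{\alpha}\max(T,|s|/2)^{1+\alpha-\beta}\le CT^{1+2\alpha-\beta},
\]
which tends to zero. The proofs of Lemma \ref{l:key} and Proposition \ref{p:main}.1 now apply, except for the appeal to Lemma \ref{l:tail}. In its place, note that $\theta$ is finite with $f*\theta\ge0$ and $\int f*\theta=\theta(\R)=0$. So $f*\theta=0$. A normal scale mixture has a positive Fourier transform, so $\theta=0$.

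Let $\beta<2\alpha+1$, and suppose $U(r)=U(\infty)$. Over echo chambers of radius $r$, $P_m$ is of order $\langle\omega\rangle^{-\alpha}$, so $k_s/P_m$ is bounded for $s$ in any compact set. Thus $U(r)$ is attained, and the posterior means after admitted reports are bounded. With $u=2a\omega-a^2$, this gives $|V|\le C\langle\omega\rangle$ at the optimum.

Let $M_0$, $M_+$ and $M_-$ be the integrals of $1$, $\omega^+$ and $\omega^-$ against $f(s-\omega)\mu_0/P_m$. This measure has density of order $\langle s-\omega\rangle^{-\alpha}\langle\omega\rangle^{\alpha-\beta}$, and its normalized mean is $a_s=(M_+-M_-)/M_0$. Optimality requires $D(s,a_s)\le0$, which implies
\begin{equation}\label{e:need}
a_s^2\le C\big(1+(M_++M_-)/M_0\big).
\end{equation}
As $s\to\infty$, the states near $s$ give $M_+\ge cs^{1+\alpha-\beta}$, so $s^{-\alpha}=o(M_+)$. Also
\[
M_-\le Cs^{-\alpha}+Cs^{2-\beta}\log s=o(M_+).
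\]
For each fixed $T$, $M_0\le C_Ts^{-\alpha}+(M_++M_-)/T$, so $M_0=o(M_+)$. Hence $a_s\to\infty$ while the right side of \eqref{e:need} is $O(a_s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
The problem is nontrivial, because the sign of an unfiltered report is correlated with the state. Fix an optimal $m$. Let $\E$ denote integration against $\mu_0$, and put $R_s=k_s/P_m$. The optimal rule is $a(s)=\E[\omega R_s]/\E[R_s]$. With $u=2a\omega-a^2$,
\[
V=\int\big(2a(s)\omega-a(s)^2\big)R_s\,m(ds),\qquad
D(s)\equiv\max_bD(s,b)=\frac{\E[\omega R_s]^2}{\E[R_s]}-\E[R_sV].
\]
Optimality gives $D\le0$. Since $\int R_s\,m(ds)=1$, we have $\int D\,dm=0$. So $D$ vanishes on the support of $m$.

\emph{Part 1.} The density $f$ extends to a bounded holomorphic function on a strip around $\R$, so $D$ is real analytic. By Lemma \ref{l:key} it is negative outside $[-r,r]$. It therefore has finitely many zeros.

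\emph{Part 2.} Constants here depend only on $\nu$ and $M$. For a function of $s$, let $\|\cdot\|$ be the supremum of the absolute values of the function and its first two derivatives. Put $\bar\psi=\int\psi\,dm$, $\chi=\psi-\bar\psi$ and $S=\int\chi^2dm\le K^2$.

All derivatives of $\log f$ are bounded, and so are $P_m'/P_m$ and $P_m''/P_m$. At $\omega=0$ we have $R_s=1$ and $\partial_\omega R_s=\chi(s)$. Taylor's theorem gives
\[
\|R(\omega)-1\|\le C|\omega|e^{2K|\omega|},\qquad\|R(\omega)-1-\omega\chi\|\le C\omega^2e^{2K|\omega|}.
\]
By \eqref{e:moment}, $\E[|\omega|^je^{4K|\omega|}]\le C\sigma_0^j$ for $j\le3$, as one sees by splitting at $|\omega|=\sigma_0$. So, in this norm, $\E R=1+O(\sigma_0^2)$ and $a=\sigma_0^2\chi+O(\sigma_0^3)$. Using $\int\chi\,dm=0$,
\[
|V(\omega)|\le C\big(\sigma_0^3|\omega|+\sigma_0^2\omega^2e^{2K|\omega|}+\sigma_0^4\big),\qquad
\E V=\int a^2\,\E[R_s]\,dm=\sigma_0^4S+O(\sigma_0^5).
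\]
These estimates hold for any filter. They give $\|\E[(R-1)V]\|=O(\sigma_0^5)$, and hence
\[
\|\sigma_0^{-4}D-(\chi^2-S)\|\le C\sigma_0 .
\]
Now $D(\pm x^\star)\le0$ implies $(K+|\bar\psi|)^2\le S+C\sigma_0$. So $\bar\psi=O(\sigma_0)$, $S=K^2+O(\sigma_0)$, and
\[
\|\sigma_0^{-4}D-(\psi^2-K^2)\|\le C\sigma_0 .
\]

The function $\psi^2-K^2$ is negative except at $\pm x^\star$, where it has nondegenerate maxima, and it tends to $-K^2$ at infinity. So for small $\sigma_0$, the zeros of $D$ lie in two small intervals on which $D$ is strictly concave. As $D\le0$, each interval contains at most one zero. At a zero $D'=0$, which places it within $O(\sigma_0)$ of $\pm x^\star$. Finally, $\bar\psi=O(\sigma_0)$ forces both points to carry mass $1/2+O(\sigma_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trap}]
We write $x$ for a state and $\mu_n(x)$ for the posterior density. Under any filter, the log likelihood of a report is $2K$-Lipschitz in $x$. So each $\mu_n$ has all exponential moments, and optimal filters exist. Let $N_n=n+\sigma_0^{-2}$. Since $|(\log\mu_n)'(x)|\le CN_n(1+|x|)$ and $\mu_n$ integrates to one,
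\begin{equation}\label{e:dens}
\mu_n(x)\le CN_n(1+|x|)\qquad\text{whenever }N_n\ge1 .
\end{equation}

\emph{Part 1.} Draw the state from the prior, and let $F$ be the distribution function of $f$. Linear prediction from the sign of an unfiltered report would reduce the expected loss by at least $\Cov_{\mu_n}(\omega,F(\omega))^2$. The optimal filter does no worse, so
\[
\textstyle\sum_n\E\big[\Cov_{\mu_n}(\omega,F(\omega))^2\big]\le\sigma_0^2 .
\]
By martingale convergence, the covariance of $\omega$ and $F(\omega)$ given the entire history is zero. Since $F$ is strictly increasing, the history determines $\omega$, and $\omega_n\to\omega$ almost surely. The prior is equivalent to Lebesgue measure, which gives the claim.

\emph{Part 2.} Probabilities are now conditional on the state $d$. Under the filter with equal atoms at $\pm x^\star$, the log odds of the upper report in state $x$ are
\[
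\zeta(x)=\frac{\nu+1}{2}\log\frac{\nu+(x^\star+x)^2}{\nu+(x^\star-x)^2}.
\]
This function is odd, bounded, and positive for $x>0$. It has $\zeta'(0)=2K$, and $x\zeta(x)$ has a finite positive limit at infinity. Both log likelihoods $-\log(1+e^{\pm\zeta})$ have second derivative $-K^2$ at zero. Choose $\eta\le\min(\epsilon,1)$ so that these second derivatives lie in $[-\frac32K^2,-\frac34K^2]$ on $[-3\eta,3\eta]$. Put $I=[-2\eta,2\eta]$,
\[
\xi_n=\int_{x\notin I}e^{(4K+1)|x|}\mu_n(x)\,dx,\qquad
T=\min\{n:\ |\omega_n|>\eta\ \text{ or }\ \xi_n>N_n^{-2}\}.
\]
Constants below depend only on $\nu$ and $\eta$, and $\sigma_0$ is taken small relative to them.

\emph{Step 1: beliefs before time $T$.} We show by induction that for $n<T$,
\begin{equation}\label{e:good}
c/N_n\le\sigma_n^2\le C/N_n,\qquad\int|x-\omega_n|^3e^{4K|x-\omega_n|}d\mu_n\le M\sigma_n^3 .
\end{equation}
Suppose this holds for all $j<n$. By Proposition \ref{p:two}.2, the filter in period $j$ has two atoms. Its log odds are
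\begin{equation}\label{e:odds}
\zeta(x-\omega_j)+O(N_j^{-1/2}),
\end{equation}
uniformly in $x$, and likewise for the first two derivatives. For small $\sigma_0$, each past log likelihood thus has second derivative in $[-2K^2,-K^2/2]$ on $I$. So on $I$,
\[
\min(1,K^2/2)\,N_n\le-(\log\mu_n)''\le\max(1,2K^2)\,N_n .
\]
These bounds do not involve the constants in \eqref{e:good}.

Let $\mu_n^I$ be $\mu_n$ conditioned on $I$, and $x_n$ its mode. By the lower bound on curvature, $|x-x_n|$ under $\mu_n^I$ is stochastically smaller than a half-normal variable of scale $CN_n^{-1/2}$. Together with $\xi_n\le N_n^{-2}$, this gives $|\omega_n-x_n|\le CN_n^{-1/2}$ and $\sigma_n^2\le C/N_n$. It also bounds the integral in \eqref{e:good} by $CN_n^{-3/2}$.

In particular $|x_n|\le3\eta/2$, so the mode is interior. The upper bound on curvature then gives $\mu_n^I(x_n)\le C\sqrt{N_n}$. A density with this bound has variance at least $c/N_n$, and $\mu_n(I)\ge1/2$. So $\sigma_n^2\ge c/N_n$, which completes the induction.

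For $n<T$, let $p_n(x)$ be the chance of the upper report in state $x$. Put $\bar p_n=\int p_n\,d\mu_n$ and $\Delta_n=p_n-\bar p_n$. By \eqref{e:odds}, $p_n$ is uniformly Lipschitz and bounded away from $0$ and $1$, and $\bar p_n=1/2+O(N_n^{-1/2})$. Therefore, for large $d$,
\begin{equation}\label{e:delta}
|\Delta_n(d)|\le C\big(d^{-1}+N_n^{-1/2}\big),\qquad
\Delta_n(x)^2\ge c/x^2-C/N_n\quad\text{for }x\notin I .
\end{equation}

\emph{Step 2: the mean barely moves.} Let $Y_n$ indicate the upper report. For $n<T$,
\[
\omega_{n+1}-\omega_n=G_n\big(Y_n-p_n(d)\big)+G_n\Delta_n(d),\qquad
G_n=\frac{\Cov_{\mu_n}(x,p_n(x))}{\bar p_n(1-\bar p_n)},
\]
and $|G_n|\le C/N_n$. The first terms, stopped at $T$, sum to a martingale with variance at most $C\sum_nN_n^{-2}\le C\sigma_0^2$. By \eqref{e:delta}, the absolute values of the second terms sum to at most $C(d^{-1}\log d+\sigma_0)$ over $n\le d^4$. This is below $\eta/2$ for small $\sigma_0$ and large $d$. Doob's inequality gives
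\[
\Pr\big(T\le d^4,\ |\omega_T|>\eta\big)\le C\sigma_0^2 .
\]

\emph{Step 3: distant states stay implausible.} For $n<T$ and $x\notin I$, abbreviate $p=p_n(x)$ and $\bar p=\bar p_n$. Given the past, the expectation of $\sqrt{\mu_{n+1}(x)/\mu_n(x)}$ is
\[
\sqrt{p\bar p}+\sqrt{(1-p)(1-\bar p)}+\Delta_n(d)\left[\sqrt{\frac p{\bar p}}-\sqrt{\frac{1-p}{1-\bar p}}\right].
\]
This is at most $1-\frac12\Delta_n(x)^2+C|\Delta_n(d)\Delta_n(x)|$, and so at most $1-\frac14\Delta_n(x)^2+C\Delta_n(d)^2$. By \eqref{e:delta} it is at most $\exp(-c/x^2+C/N_n+C/d^2)$.

For $n\le d^4$ we have $n/d^2\le\sqrt n$, and always $\sum_{j<n}1/N_j\le2\sqrt n$. Iterating,
\[
\E\big[\sqrt{\mu_n(x)};\,T\ge n\big]\le\sqrt{\mu_0(x)}\,\exp\big(-cn/x^2+C\sqrt n\big).
\]
Bounding the other factor $\sqrt{\mu_n(x)}$ by \eqref{e:dens},
\[
\E[\xi_n;\,T\ge n]\le CN_ne^{C\sqrt n}\int_{x\notin I}\exp\Big((4K+2)|x|-\frac{x^2}{4\sigma_0^2}-\frac{cn}{x^2}\Big)dx .
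\]
Now $x^2/(8\sigma_0^2)+cn/x^2\ge\sqrt{cn/2}/\sigma_0$. So for small $\sigma_0$ the right side is at most $CN_n\exp(-\sqrt n-c/\sigma_0^2)$. By Markov's inequality,
\[
\Pr\big(T\le d^4,\ \xi_T>N_T^{-2}\big)\le Ce^{-c/\sigma_0^2}\sum_nN_n^3e^{-\sqrt n}\le C\sigma_0^{-6}e^{-c/\sigma_0^2}.
\]
With Step 2, $\Pr(T\le d^4)\le\epsilon$ for small $\sigma_0$ and large $d$. Part 2 follows from \eqref{e:good} and the definition of $T$.

\emph{Part 3.} Let $A(y)=\int\sqrt{f(t)f(t-y)}\,dt$. It is continuous, less than one for $y\ne0$, and tends to zero as $|y|\to\infty$. Write
\[
\mu_n(x)=\sqrt{\mu_n(x)\mu_n(d)}\,\sqrt{\mu_n(x)/\mu_n(d)} .
\]
Applying \eqref{e:dens} to the first factor and independence of the reports to the second,
\[
\E\,\mu_n(x)\le CN_n\sqrt{(1+|x|)(1+d)}\;e^{(d^2-x^2)/(4\sigma_0^2)}A(x-d)^n .
\]
Choose $L$ so that $A(y)\le e^{-1/\sigma_0^2}$ for $|y|\ge L$, and let constants now depend on $\sigma_0$ and $\epsilon$. The integral of this bound over $|x-d|\ge L$ is at most $CN_n\,d\exp\big((d^2/4-n)/\sigma_0^2\big)$. Over $\epsilon<|x-d|<L$ it is at most $CN_n\,d\exp(Cd-cn)$. Both tend to zero as $d\to\infty$, uniformly in $n\ge d^2$.
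\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Bayarri, M. J., and DeGroot, M. H. (1987). Information in selection models. In R. Viertl (Ed.), \emph{Probability and Bayesian Statistics}. Plenum.
\item Calvert, R. L. (1985). The value of biased information. \emph{Journal of Politics}, 47.
\item Che, Y.-K., and Mierendorff, K. (2019). Optimal dynamic allocation of attention. \emph{American Economic Review}, 109.
\item Dawid, A. P. (1973). Posterior expectations for large observations. \emph{Biometrika}, 60.
\item Di Tillio, A., Ottaviani, M., and S{\o}rensen, P. N. (2021). Strategic sample selection. \emph{Econometrica}, 89.
\item Gentzkow, M., and Shapiro, J. M. (2006). Media bias and reputation. \emph{Journal of Political Economy}, 114.
\item Hellman, M. E., and Cover, T. M. (1970). Learning with finite memory. \emph{Annals of Mathematical Statistics}, 41.
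\item Iyengar, S., Kvam, P., and Singh, H. (1999). Fisher information in weighted distributions. \emph{Canadian Journal of Statistics}, 27.
\item Jung, J., Kim, J. H., Mat\v{e}jka, F., and Sims, C. A. (2019). Discrete actions in information-constrained decision problems. \emph{Review of Economic Studies}, 86.
\item Kaji, T., Kandori, M., and Yamamoto, Y. (2026). Persistent misperception with correctly specified models, Part I. arXiv:2611.39026.
\item Kartik, N., Lee, S., Liu, T., and Rappoport, D. (2024). Beyond unbounded beliefs. \emph{Econometrica}, 92.
\item Kiefer, J., and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canadian Journal of Mathematics}, 12.
\item Liang, A., and Mu, X. (2020). Complementary information and learning traps. \emph{Quarterly Journal of Economics}, 135.
\item Martinez, G., and Tenev, N. H. (2026). Confirmation bias as rational mistrust. arXiv:2010.01249 (first version 2020).
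\item Nimark, K. P., and Sundaresan, S. (2019). Inattention and belief polarization. \emph{Journal of Economic Theory}, 180.
\item O'Hagan, A. (1979). On outlier rejection phenomena in Bayes inference. \emph{Journal of the Royal Statistical Society B}, 41.
\item Poincar\'e, H. (1883). Sur les \'equations alg\'ebriques. \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 97.
\item Smith, J. G. (1971). The information capacity of amplitude- and variance-constrained scalar Gaussian channels. \emph{Information and Control}, 18.
\item Suen, W. (2004). The self-perpetuation of biased beliefs. \emph{Economic Journal}, 114.
\item Tomonari, K., and Akahira, M. (2006). Comparison of the amounts of information in selection models. \emph{RIMS K\^oky\^uroku}, 1506.
\item Walker, S. (2004). New approaches to Bayesian consistency. \emph{Annals of Statistics}, 32.
\end{list}

\end{document}
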